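# The weak type (1,1) constant of the noncommutative conjugation operator is π/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randrianantoanina proved that the conjugation operator of a finite maximal subdiagonal algebra is of weak type (1,1). We show that the best universal constant is exactly $\pi/2$. This is strictly larger than Davis's scalar constant $1.347\ldots$, and it is attained by an explicit $2\times2$ matrix function. The same constant is optimal for triangular matrices, for matrix-valued functions on the circle, and in Krein's theorem on Volterra operators. We also obtain the sharp noncommutative Kolmogorov inequality and the sharp leading constant in Zygmund's $L\log L$ inequality.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $H^\infty\subset\mathcal M$ be a finite maximal subdiagonal algebra in the sense of Arveson [1]. Thus $H^\infty$ is a weak\*-closed unital subalgebra, the space $\mathcal A=H^\infty+(H^\infty)^*$ is weak\*-dense in $\mathcal M$, and the trace-preserving conditional expectation $\Phi$ onto $D=H^\infty\cap(H^\infty)^*$ is multiplicative on $H^\infty$. Maximality follows from these conditions, by Exel [6].

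Every $u\in\mathcal A$ is uniquely of the form $u_1+u_2^*+d$, with $u_1,u_2\in H^\infty\cap\ker\Phi$ and $d\in D$. Its *conjugate* is $\tilde u=i(u_2^*-u_1)$. We have
$$u+i\tilde u\in H^\infty,\qquad \Phi(\tilde u)=0,\qquad \widetilde{u^*}=(\tilde u)^*,\qquad \|\tilde u\|_2\le\|u\|_2 .$$
For self-adjoint $x$ we write $\tau(x>\lambda)$ for $\tau(1_{(\lambda,\infty)}(x))$, and similarly for $\tau(x\ge\lambda)$. The unadorned norm $\|x\|$ is the operator norm.

### Previously known results

Randrianantoanina [17] proved that conjugation is bounded on $L^p(\mathcal M)$ for $1<p<\infty$; see also Marsalli and West [15]. He also proved that it extends to $L^1(\mathcal M)$, with
$$\lambda\,\tau(|\tilde u|\ge\lambda)\le K\|u\|_1\qquad(\lambda>0).\tag{1.1}$$
His proof gives the constant $4$ for $u+i\tilde u$ when $u\ge0$. In general it gives $K=10C^3$, where $C$ is the quasi-triangle constant of $L^{1,\infty}$. He obtained Kolmogorov and Zygmund inequalities as well, with unspecified constants.

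For Volterra operators, the analogue of (1.1) goes back to Krein; see [8]. For triangular truncations in semifinite algebras, see [5].

For real functions on the circle $\mathbb T$, the sharp constants are classical. Davis [3] showed that the best constant in (1.1) is
$$K_D=\frac{1+3^{-2}+5^{-2}+\cdots}{1-3^{-2}+5^{-2}-\cdots}=1.347\ldots$$
He also found the best constant in Kolmogorov's inequality [4]. Pichorides [16] found the best $L^p$ constants and the threshold $2/\pi$ in Zygmund's inequality.

Long [14] recently obtained sharp noncommutative results for $1<p<\infty$. He showed that Pichorides's constant holds for the Hilbert transform on Schatten classes and for Volterra operators. He also showed that the Riesz projection of any finite maximal subdiagonal algebra has norm at most $1/\sin(\pi/p)$. In both cases the noncommutative constant equals the scalar one.

To my knowledge, the best constant at the endpoint $p=1$ was not known, even for triangular matrices.

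### New results

Define a continuous function on $[0,\infty)$ by
$$F(x)=1-\frac{1-x^2}{2x}\log\left|\frac{1+x}{1-x}\right|,\qquad F(0)=0,\quad F(1)=1 .$$
On $[0,1]$ we have $F(x)=\sum_{k\ge1}2x^{2k}/(4k^2-1)$. Also $F(x)+F(1/x)=2$. Hence $F$ is increasing on $[0,\infty)$, with values in $[0,2)$.

**Theorem 1.** *For every $u\in L^1(\mathcal M)$, self-adjoint or not,*
$$\tau F\big(\min(|\tilde u|,1)\big)\le\frac\pi2\|u\|_1.\tag{1.2}$$
*Consequently,*
$$\lambda\,\tau(|\tilde u|\ge\lambda)\le\frac\pi2\|u\|_1\qquad(\lambda>0).\tag{1.3}$$
*Equality holds in (1.3) for a subdiagonal algebra of $M_2(L^\infty(\mathbb T))$, a nonzero self-adjoint $u$, and $\lambda=1$. Moreover, $\pi/2$ is the best constant independent of $n$ for the upper triangular algebras in $M_n$, and also for the algebras $H^\infty(\mathbb T;M_n)$.*

So Davis's constant fails in the noncommutative setting. The other two endpoint inequalities of [17] do keep their scalar constants.

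**Theorem 2.** *For every $u\in L^1(\mathcal M)$ the following hold.*

*(a) $\ \tau\log(1+|\tilde u|^2)\le2\operatorname{arsinh}\|u\|_1$.*

*(b) For $0<p<1$,*
$$\|\tilde u\|_p\le\Big(\frac1{2\pi}\int_0^{2\pi}|\sin\theta|^{-p}\,d\theta\Big)^{1/p}\|u\|_1 .$$

*(c) For every $K>2/\pi$ there is a constant $L_K$, depending only on $K$, such that*
$$\|\tilde u\|_1\le K\,\tau(|u|\log^+|u|)+L_K .$$

*The bounds (a) and (b) are sharp, and no $K<2/\pi$ is admissible in (c).*

**Corollary 3.** *Let $T$ be a compact quasinilpotent operator on a separable Hilbert space, with $\operatorname{Re}T$ of trace class. Then the singular values of $\operatorname{Im}T$ satisfy*
$$s_k(\operatorname{Im}T)\le\frac{\pi}{2k}\operatorname{Tr}|\operatorname{Re}T|\qquad(k\ge1).$$
*The constant $\pi/2$ is best possible.*

### Method

Let $d\gamma(t)=dt/(\pi(1+t^2))$ be the Cauchy distribution. For self-adjoint $u\in\mathcal A$ we prove
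$$\tau F\big(\min(|\tilde u|,1)\big)\ \le\ \int_{\mathbb R}\tau F(|\tilde u+tu|)\,d\gamma(t)\ \le\ \frac\pi2\|u\|_1 .$$
The right inequality follows from a trace formula and Jensen's inequality. The left inequality is the main new step. It holds for any two self-adjoint elements in place of $u$ and $\tilde u$.

The use of determinants to compare real and imaginary parts goes back to Krein and Matsaev; see [8]. Averages of the log-determinant of a Hermitian pencil appear in Heinävaara [10] and Long [14]. In particular, Lemma 5 below is a tracial, half-plane version of the observation in [14, §2.1]. The telescoping argument in Lemma 8 is adapted from the proofs of sharp Lieb–Thirring inequalities by Hundertmark, Lieb and Thomas [11] and by Hundertmark and Simon [12].

## 2. Preliminaries

We use three groups of published facts.

**Singular values** (Fack and Kosaki [7]). Put $\mu_r(x)=\inf\{\lambda\ge0:\tau(|x|>\lambda)\le r\}$. The function $r\mapsto\mu_r(x)$ on $(0,\tau(1))$ has the same distribution as $|x|$, and
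$$\mu_r(yxz)\le\|y\|\,\mu_r(x)\,\|z\|,\qquad|\mu_r(x)-\mu_r(y)|\le\|x-y\| .$$
The operators $x^*x$ and $xx^*$ have the same distribution. If $x\le y$ are self-adjoint, then $\tau(x>\lambda)\le\tau(y>\lambda)$. The Ky Fan functional
$$\|x\|_{(r)}=\int_0^r\mu_\rho(x)\,d\rho$$
is a seminorm. If $x_n\to x$ in measure, then $\mu_r(x)\le\liminf_n\mu_r(x_n)$. These facts do not require the trace to be normalized.

**Determinants** (Brown [2]; see also [9]). The Fuglede–Kadison determinant $\Delta(x)=\exp\tau(\log|x|)$ is multiplicative on $\mathcal M$. For every $k\in\mathcal M$ there is a compactly supported probability measure $\nu_k$ on $\mathbb C$ such that
$$\log\Delta(1+zk)=\int\log|1+z\zeta|\,d\nu_k(\zeta)\qquad(z\in\mathbb C).\tag{2.1}$$

**Jensen's inequality** (Arveson [1], Labuschagne [13]). In every finite maximal subdiagonal algebra,
$$\Delta(f)\ge\Delta(\Phi(f))\qquad(f\in H^\infty).\tag{2.2}$$

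### Reduction to self-adjoint elements of $\mathcal A$

Both (1.2) and Theorem 2(a) have the form
$$\tau\phi(|\tilde u|)\le\psi(\|u\|_1),\tag{2.3}$$
where $\phi$ and $\psi$ are continuous, nonnegative and nondecreasing. It suffices to prove them for self-adjoint $u\in\mathcal A$, in every finite maximal subdiagonal algebra.

Indeed, $M_2(H^\infty)$ is such an algebra in $M_2(\mathcal M)$, and its conjugation acts entrywise. For $u\in\mathcal A$, the self-adjoint element $\left(\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\right)$ has conjugate $\left(\begin{smallmatrix}0&\tilde u\\ \tilde u^*&0\end{smallmatrix}\right)$. For the normalized trace, the moduli of these two matrices are distributed as $|u|$ and $|\tilde u|$. So (2.3) follows for all $u\in\mathcal A$.

Applying (1.2) to $u/\lambda$ gives (1.3) on $\mathcal A$, since $F\ge0$ and $F(1)=1$. Now let $u_n\in\mathcal A$ converge to $u$ in $L^1$. By (1.3), the sequence $\tilde u_n$ converges in measure. Its limit does not depend on the approximating sequence, and it is the conjugate $\tilde u$ of [17]. Lower semicontinuity of $\mu_r$ and Fatou's lemma then give (2.3) for $u$. Scaling again gives (1.3).

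## 3. Cauchy averages of a self-adjoint pencil

Let $a,b\in\mathcal M$ be self-adjoint. Let $\beta=\beta_{a,b}$ be the law of $(r,t)\mapsto\mu_r(b+ta)$ under $dr\otimes d\gamma(t)$ on $(0,1)\times\mathbb R$. It is a probability measure on $[0,\infty)$, and
$$\int\phi\,d\beta=\int_{\mathbb R}\tau\phi(|b+ta|)\,d\gamma(t).$$

**Lemma 4.** *The function $R\mapsto R\,\beta((R,\infty))$ is bounded on $(0,\infty)$, and tends to $\frac2\pi\|a\|_1$ as $R\to\infty$.*

*Consequently, let $\phi$ be nondecreasing and locally absolutely continuous on $[0,\infty)$, with $\phi(0)=0$ and $\int_0^\infty\phi'(y)\,dy/y<\infty$. Then*
$$\lim_{R\to\infty}R\int\phi(x/R)\,d\beta(x)=\frac2\pi\|a\|_1\int_0^\infty\frac{\phi'(y)}y\,dy.\tag{3.1}$$

*Proof.* We have $\big|\mu_r(b+ta)-|t|\mu_r(a)\big|\le\|b\|$. Hence, for $R>\|b\|$, the number $\beta((R,\infty))$ lies between the two numbers
$$\frac2\pi\int_0^1\arctan\frac{\mu_r(a)}{R\pm\|b\|}\,dr .$$
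This proves the first assertion. For the second, write
$$R\int\phi(x/R)\,d\beta(x)=\int_0^\infty\frac{\phi'(y)}y\,Ry\,\beta((Ry,\infty))\,dy$$
and use dominated convergence. ∎

In particular, $\int\log(1+x)\,d\beta(x)<\infty$. We may therefore define, for $s>0$,
$$V_{a,b}(s)=\int\log\Big|1-\frac{x^2}{s^2}\Big|\,d\beta(x)\in[-\infty,\infty).$$
Equivalently,
$$V_{a,b}(s)=\sum_\pm\int\log\Delta\big(s\mp(b+ta)\big)\,d\gamma(t)-2\log s.\tag{3.2}$$
Whenever we exchange integrals of signed logarithms below, the positive part of the integrand is integrable, so Fubini's theorem applies.

We need the scalar identity
$$\int\log|1+t\zeta|\,d\gamma(t)=\max_\pm\log|1\pm i\zeta|\ \ge0\qquad(\zeta\in\mathbb C).\tag{3.3}$$
This is the Poisson formula for $z\mapsto\log|1+z\zeta|$, in whichever of the open upper and lower half-planes contains no zero of $1+z\zeta$.

**Lemma 5.** *For $w\in\mathbb C\setminus\mathbb R$,*
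$$\int\log\Delta(b-w+ta)\,d\gamma(t)\ge\max\big\{\log\Delta(b-w),\ \log\Delta(b-w-ia)\big\}.$$

*Proof.* Put $k=(b-w)^{-1}a$. By multiplicativity, (2.1) and (3.3), the left side equals
$$\log\Delta(b-w)+\int\max_\pm\log|1\pm i\zeta|\,d\nu_k(\zeta).$$
The last integral is nonnegative. By (2.1), it is also at least $\log\Delta(1-ik)$. ∎

The next lemma is the only place where analyticity enters the proof of (1.2).

**Lemma 6.** *If $u=u^*\in\mathcal A$, then $V_{u,\tilde u}(s)\ge0$ for all $s>0$.*

*Proof.* The element $f=u+i\tilde u$ lies in $H^\infty$, and $d=\Phi(f)=\Phi(u)$ is self-adjoint. Let $w=\pm s+iy$ with $y>0$. Since $\tilde u-w-iu=-i(f-iw)$, inequality (2.2) gives
$$\Delta(\tilde u-w-iu)\ge\Delta(d+y\mp is)\ge s .$$
By Lemma 5,
$$\int\tau\log|\tilde u+tu\mp s-iy|\,d\gamma(t)\ge\log s .$$
Let $y\downarrow0$, using monotone convergence. Then add the two inequalities and apply (3.2). ∎

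From now on put $q(s)=s-1/s$. It is an increasing bijection of $[1,\infty)$ onto $[0,\infty)$, with $q'(s)=1+s^{-2}$.

**Lemma 7 (trace formula).** *For all self-adjoint $a,b\in\mathcal M$,*
$$\int F\,d\beta_{a,b}+\frac12\lim_{R\to\infty}\int_1^RV_{a,b}(s)\,q'(s)\,ds=\frac\pi2\|a\|_1.\tag{3.4}$$

*Proof.* For $m=0,2$ let $I_m(y)=\int_1^\infty s^{-m}\log|1-y^2/s^2|\,ds$. Elementary integration gives
$$I_0(y)=-(1+y)\log(1+y)-(1-y)\log|1-y|,$$
$$I_2(y)=\frac{(1+y)\log(1+y)-(1-y)\log|1-y|}{y}-2 .$$
Thus $I_0+I_2=-2F$. Subtracting the integral over $(R,\infty)$ and rescaling, we get
$$\int_1^R\log\Big|1-\frac{x^2}{s^2}\Big|\,q'(s)\,ds=-2F(x)-R\,I_0(x/R)-R^{-1}I_2(x/R).$$
Integrate this identity against $\beta_{a,b}$ and let $R\to\infty$.

The contribution of the last term tends to zero, because $|I_2(y)|\le C(1+\log(1+y))$.

For the middle term, the function $\phi=-I_0$ satisfies
$$\phi(0)=0,\qquad\phi'(y)=\log\Big|\frac{1+y}{1-y}\Big|\ge0,\qquad\int_0^\infty\frac{\phi'(y)}y\,dy=4\sum_{k\ge0}\frac1{(2k+1)^2}=\frac{\pi^2}2 .$$
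By (3.1), its contribution tends to $\pi\|a\|_1$. This proves (3.4). ∎

## 4. The upper bound in Theorem 1

**Lemma 8.** *Let $a,b\in\mathcal M$ be self-adjoint, with $\|b\|\le1$. For $s>1$ put*
$$k_\pm(s)=(s\mp b)^{-1/2}\,a\,(s\mp b)^{-1/2}.$$
*Then, for every $\lambda>0$,*
$$\int_1^\infty\sum_\pm\tau\big(|k_\pm(s)|>\lambda\big)\,q'(s)\,ds\le\frac{2\|a\|_1}\lambda.\tag{4.1}$$

*Proof.* **Step 1: reduction to $a\ge0$.** Write $k[a]$ for either operator $k_\pm(s)$, as a function of $a$. Let $a=a_+-a_-$ be the Jordan decomposition. Since $-k[a_-]\le k[a]\le k[a_+]$,
$$\tau(|k[a]|>\lambda)\le\tau(k[a_+]>\lambda)+\tau(k[a_-]>\lambda).$$
So we may assume $a\ge0$. By scaling $a$, we may also assume $\lambda=1$.

**Step 2: a comparison operator.** For $|x|\le1<s$,
$$\frac1{s-x}=\frac{s+x}{s^2-x^2}\le\frac{1+x/s}{q(s)}=\frac{1+x}{2(s-1)}+\frac{1-x}{2(s+1)}.\tag{4.2}$$
Put $c=a^{1/2}ba^{1/2}$. The operator $k_\pm(s)$ has the same distribution as $a^{1/2}(s\mp b)^{-1}a^{1/2}$. By (4.2), the latter is at most $(a\pm c/s)/q(s)$.

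Give $\mathcal M\oplus\mathcal M$ the trace $\sigma(x\oplus y)=\tau(x)+\tau(y)$, and define
$$L_s=(a+c/s)\oplus(a-c/s)\ge0,\qquad n(s)=\sigma\big(L_s>q(s)\big).$$
Then $\sum_\pm\tau(k_\pm(s)>1)\le n(s)$. It therefore suffices to prove
$$\int_1^\infty n(s)\,q'(s)\,ds\le2\tau(a).\tag{4.3}$$

**Step 3: two monotonicity properties.** The last expression in (4.2) decreases in $s$. Hence $L_s/q(s)$ decreases in the operator order, and $n$ is nonincreasing. Also $n\le2$, and $n(s)=0$ for large $s$.

Next fix $r\ge0$, and take Ky Fan seminorms with respect to $\sigma$. The function
$$\rho\longmapsto\|(a+\rho c)\oplus(a-\rho c)\|_{(r)}$$
is convex on $\mathbb R$. It is even, because exchanging the two summands preserves $\sigma$. So it is nondecreasing on $[0,\infty)$. It follows that $\|L_s\|_{(r)}$ is nonincreasing in $s$.

**Step 4: telescoping.** Fix $\varepsilon>0$. For $j\ge1$ define $s_j>1$ by $q(s_j)=j\varepsilon$, and put $n_j=n(s_j)$. By the definition of $n_j$, we have $\mu_r(L_{s_j})\ge j\varepsilon$ for $r<n_j$. Using both parts of Step 3,
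$$j\varepsilon\,(n_j-n_{j+1})\le\|L_{s_j}\|_{(n_j)}-\|L_{s_j}\|_{(n_{j+1})}\le\|L_{s_j}\|_{(n_j)}-\|L_{s_{j+1}}\|_{(n_{j+1})}.$$
Only finitely many $n_j$ are nonzero. Summing over $j$ gives
$$\varepsilon\sum_{j\ge1}n_j\le\|L_{s_1}\|_{(n_1)}\le\sigma(L_{s_1})=2\tau(a).$$
Since $n$ is nonincreasing and at most $2$,
$$\int_1^\infty n(s)\,q'(s)\,ds\le2\varepsilon+\varepsilon\sum_{j\ge1}n_j\le2\varepsilon+2\tau(a).$$
Letting $\varepsilon\to0$ proves (4.3). ∎

**Proposition 9.** *For all self-adjoint $a,b\in\mathcal M$,*
$$\tau F\big(\min(|b|,1)\big)\le\int_{\mathbb R}\tau F(|b+ta|)\,d\gamma(t).$$

*Proof.* Suppose first that $\|b\|\le1$. For $s>1$,
$$s\mp(b+ta)=(s\mp b)^{1/2}\big(1\mp t\,k_\pm(s)\big)(s\mp b)^{1/2}.$$
The operators $k_\pm(s)$ are self-adjoint. So (3.2), multiplicativity of $\Delta$, and (3.3) for real $\zeta$ give
$$V_{a,b}(s)-V_{0,b}(s)=\frac12\sum_\pm\tau\log\big(1+k_\pm(s)^2\big)=\int_0^\infty\frac{\lambda}{1+\lambda^2}\sum_\pm\tau\big(|k_\pm(s)|>\lambda\big)\,d\lambda .$$
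By Tonelli's theorem and Lemma 8,
$$\int_1^\infty\big(V_{a,b}(s)-V_{0,b}(s)\big)\,q'(s)\,ds\le2\|a\|_1\int_0^\infty\frac{d\lambda}{1+\lambda^2}=\pi\|a\|_1 .$$
Now subtract (3.4) for the pair $(0,b)$ from (3.4) for the pair $(a,b)$. This gives
$$\int F\,d\beta_{a,b}-\tau F(|b|)=\frac\pi2\|a\|_1-\frac12\int_1^\infty\big(V_{a,b}(s)-V_{0,b}(s)\big)\,q'(s)\,ds\ \ge0,$$
which is the assertion when $\|b\|\le1$.

For general $b$, put
$$h=\max(1,|b|)^{-1/2},\qquad b_0=hbh,\qquad a_0=hah .$$
Then $\|h\|\le1$ and $|b_0|=\min(|b|,1)$. Since $b_0+ta_0=h(b+ta)h$, we have $\mu_r(b_0+ta_0)\le\mu_r(b+ta)$ for all $r$ and $t$. The first case and the monotonicity of $F$ now give
$$\tau F(|b_0|)\le\int\tau F(|b_0+ta_0|)\,d\gamma(t)\le\int\tau F(|b+ta|)\,d\gamma(t).\qquad∎$$

**Proof of (1.2) and (1.3).** Let $u=u^*\in\mathcal A$. Proposition 9, followed by Lemmas 7 and 6, gives
$$\tau F\big(\min(|\tilde u|,1)\big)\le\int F\,d\beta_{u,\tilde u}\le\frac\pi2\|u\|_1 .$$
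The reduction in Section 2 completes the proof. ∎

## 5. Sharpness, and Volterra operators

### An extremizer

Let $\mathcal M=M_2(L^\infty(\mathbb T))$, with $\tau(x)=\int_{\mathbb T}\frac12\operatorname{Tr}x$ for normalized Lebesgue measure. Put
$$H^\infty=\begin{pmatrix}H^\infty(\mathbb T)&L^\infty(\mathbb T)\\0&\overline{H^\infty(\mathbb T)}\end{pmatrix},\qquad\Phi(x)=\begin{pmatrix}\int x_{11}&0\\0&\int x_{22}\end{pmatrix},$$
where the bar denotes complex conjugation. This algebra is weak\*-closed, and its diagonal $D$ consists of the constant diagonal matrices. The map $\Phi$ is multiplicative on it, and $H^\infty+(H^\infty)^*$ is weak\*-dense. So it is a finite maximal subdiagonal algebra.

With $z=e^{i\theta}$, let
$$f=\begin{pmatrix}z&z+\bar z\\0&\bar z\end{pmatrix}\in H^\infty .$$
Since $\Phi(f)=0$, the conjugate of $u=\operatorname{Re}f$ is $\operatorname{Im}f$. Explicitly,
$$u=\cos\theta\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad\tilde u=\begin{pmatrix}\sin\theta&-i\cos\theta\\i\cos\theta&-\sin\theta\end{pmatrix}.\tag{5.1}$$
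Then $\tilde u^2=1$, so $\tau(|\tilde u|\ge1)=1$. On the other hand,
$$\|u\|_1=\frac1{2\pi}\int_0^{2\pi}|\cos\theta|\,d\theta=\frac2\pi .$$
Thus equality holds in (1.2), and in (1.3) with $\lambda=1$.

### Triangular matrices

Let $S$ be the nilpotent shift on $\mathbb C^n$, and put
$$N=\begin{pmatrix}S&S+S^*\\0&S^*\end{pmatrix}\in M_{2n}.$$
The matrix $N$ is nilpotent, so it is strictly upper triangular in a suitable orthonormal basis. For the corresponding triangular algebra, $\operatorname{Im}N$ is the conjugate of $\operatorname{Re}N$.

We have $\operatorname{Re}N=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)\otimes\operatorname{Re}S$. Hence
$$\operatorname{Tr}|\operatorname{Re}N|=2\sum_{k=1}^n\Big|\cos\frac{k\pi}{n+1}\Big|=\frac{4n}\pi+o(n).$$

If $S$ is replaced by the unitary cyclic shift, then $\operatorname{Im}N$ becomes a self-adjoint unitary, by the computation (5.1). This replacement affects only the first and last coordinates in each copy of $\mathbb C^n$. So $\operatorname{Im}N$ is isometric on a subspace of codimension at most $4$, and $s_{2n-4}(\operatorname{Im}N)\ge1$. Therefore
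$$\liminf_{n\to\infty}\frac{(2n-4)\,s_{2n-4}(\operatorname{Im}N)}{\operatorname{Tr}|\operatorname{Re}N|}\ge\frac\pi2.\tag{5.2}$$
Thus no smaller constant works in (1.3) for all triangular matrix algebras.

### Matrix-valued functions

Write $N=(N_{jk})$ in a basis in which it is strictly upper triangular. Then $f(z)=(z^{k-j}N_{jk})$ is an analytic matrix polynomial with $f(0)=0$. For each $z\in\mathbb T$, the matrix $f(z)$ is unitarily equivalent to $N$. Hence $\operatorname{Re}f$ and its conjugate $\operatorname{Im}f$ have the same distributions as $\operatorname{Re}N$ and $\operatorname{Im}N$. So (5.2) also proves sharpness for the algebras $H^\infty(\mathbb T;M_n)$. This completes the proof of Theorem 1. ∎

### Proof of Corollary 3

We use the classical triangularization theorem for compact quasinilpotent operators [8, Chapter I]. It says that for every $\varepsilon>0$ there are mutually orthogonal projections $E_1,\dots,E_m$ with sum $1$, such that $E_jTE_l=0$ for $j>l$ and $\|E_jTE_j\|<\varepsilon$ for all $j$.

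Put $A=\operatorname{Re}T$ and
$$B=i\sum_{j,l}\operatorname{sgn}(j-l)\,E_jAE_l=\operatorname{Im}\Big(T-\sum_jE_jTE_j\Big).$$
Then $B$ is compact and $\|B-\operatorname{Im}T\|<\varepsilon$.

Choose finite-rank projections $P_n\uparrow1$ that commute with every $E_j$. On the range of $P_n$, the matrix $P_nBP_n$ is the conjugate of $P_nAP_n$ for the block upper triangular algebra. If $\lambda=s_k(P_nBP_n)$ is nonzero, apply (1.3) with this $\lambda$. In either case we get
$$k\,s_k(P_nBP_n)\le\frac\pi2\operatorname{Tr}|P_nAP_n|\le\frac\pi2\operatorname{Tr}|A| .$$
Since $P_nBP_n\to B$ in norm, we may let $n\to\infty$ and then $\varepsilon\to0$. Sharpness is (5.2). ∎

## 6. Proof of Theorem 2

### Part (a)

By Section 2 we may take $u=u^*\in\mathcal A$. Let $\beta=\beta_{u,\tilde u}$. For $\operatorname{Re}z>0$ define
$$G(z)=\frac12\int\operatorname{Log}(1+x^2z^2)\,d\beta(x),$$
using the principal logarithm. Since $1+x^2z^2\notin(-\infty,0]$ and $\beta$ has a finite logarithmic moment, $G$ is holomorphic and $|\operatorname{Im}G|\le\pi/2$. It is real on $(0,\infty)$.

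For each $x$, the function $\log|1+x^2z^2|$ on the right half-plane is the Poisson integral of its boundary values $\log|1-x^2y^2|$ at $z=iy$. Hence $2\operatorname{Re}G$ is the Poisson integral of $y\mapsto V_{u,\tilde u}(1/|y|)$. By Lemma 6, $\operatorname{Re}G\ge0$. Consequently
$$\operatorname{Re}\sinh G=\sinh(\operatorname{Re}G)\cos(\operatorname{Im}G)\ge0 .$$
Harnack's inequality in the right half-plane gives
$$\sinh G(1)\le\frac{\sinh G(\delta)}\delta\qquad(0<\delta<1).$$
Apply (3.1) with $\phi(y)=\frac12\log(1+y^2)$ and $R=1/\delta$. It shows that $G(\delta)/\delta\to\|u\|_1$ as $\delta\downarrow0$. Thus $G(1)\le\operatorname{arsinh}\|u\|_1$.

Finally, Lemma 5 with $w=i$ gives
$$G(1)=\int\log\Delta(\tilde u-i+tu)\,d\gamma(t)\ge\log\Delta(\tilde u-i)=\tfrac12\,\tau\log(1+\tilde u^2).$$
This proves (a).

### Part (b)

We use the classical integral
$$\frac1{2\pi}\int_0^{2\pi}\log\Big(1+\frac{y^2}{\sin^2\theta}\Big)d\theta=2\operatorname{arsinh}y\qquad(y\ge0).\tag{6.1}$$
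With it, part (a) applied to $\eta u$ reads
$$\tau\log(1+\eta^2|\tilde u|^2)\le\frac1{2\pi}\int_0^{2\pi}\log\Big(1+\frac{\eta^2\|u\|_1^2}{\sin^2\theta}\Big)d\theta\qquad(\eta>0).$$
Integrate against $\eta^{-p-1}d\eta$. By scaling,
$$\int_0^\infty\log(1+\eta^2x^2)\,\eta^{-p-1}\,d\eta=c_p\,x^p\qquad(x\ge0,\ 0<p<2),\tag{6.2}$$
with $0<c_p<\infty$ and $c_1=\pi$. This gives (b).

### Sharpness of (a) and (b)

We use Davis's scalar example. On $\mathbb T$, for $0<r<1$, let
$$u_r=\operatorname{Re}\frac{2rz}{1-r^2z^2}.$$
This is half the difference of two Poisson kernels, so $\|u_r\|_1\le1$. Its conjugate tends to $1/\sin\theta$ almost everywhere as $r\to1$. Apply Fatou's lemma to the multiples $yu_r$, $y>0$, and use (6.1). It follows that neither bound can be lowered.

### Part (c)

First let $0\ne v\in\mathcal M$ with $\|v\|\le M$, and put $m=\|v\|_1\le M$. The $L^2$ bound for conjugation extends from $\mathcal A$ by density, so $\|\tilde v\|_2^2\le\|v\|_2^2\le Mm$. Together with (a), this gives
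$$\tau\log(1+\eta^2|\tilde v|^2)\le\min\big\{\eta^2Mm,\ 2\operatorname{arsinh}(\eta m)\big\}.$$
Use (6.2) with $p=1$, and split the integral at $1/M$ and $1/m$. Since $\operatorname{arsinh}y\le y$ and $\int_1^\infty y^{-2}\operatorname{arsinh}y\,dy=2\operatorname{arsinh}1<2$, we obtain
$$\|\tilde v\|_1\le\frac1\pi\Big(m+2m\log\frac Mm+4m\Big)\le\frac2\pi\,m\Big(\log\frac Mm+3\Big).\tag{6.3}$$

Now suppose $\tau(|u|\log^+|u|)<\infty$. As in the classical argument used in [17], split $u=\sum_{k\ge0}v_k$ in $L^1$, where
$$v_0=u\,1_{[0,1]}(|u|),\qquad v_k=u\,1_{(e^{k-1},e^k]}(|u|)\quad(k\ge1).$$
Put $m_k=\|v_k\|_1$. Then $\|v_k\|\le e^k$ and $\sum_{k\ge0}(k-1)m_k\le\tau(|u|\log^+|u|)$.

Fix $\delta>0$. We have $m(\alpha-\log m)\le e^{\alpha-1}$ for all $m\ge0$ and real $\alpha$, with the convention $0\log0=0$. Taking $\alpha=4-\delta(k-1)$ gives
$$m_k(k+3-\log m_k)\le(1+\delta)(k-1)m_k+e^{3-\delta(k-1)} .$$
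By (6.3) with $M=e^k$, the series $\sum_k\tilde v_k$ therefore converges absolutely in $L^1$. By (1.3) its sum is $\tilde u$. Hence
$$\|\tilde u\|_1\le\frac2\pi(1+\delta)\,\tau(|u|\log^+|u|)+\frac2\pi\cdot\frac{e^{3+\delta}}{1-e^{-\delta}} .$$
This proves (c). By Pichorides [16], the inequality fails for $K<2/\pi$ already for real functions on $\mathbb T$. ∎

## References

1. W. B. Arveson, *Analyticity in operator algebras*, Amer. J. Math. 89 (1967), 578–642.
2. L. G. Brown, *Lidskii's theorem in the type II case*, in Geometric Methods in Operator Algebras (Kyoto, 1983), Pitman Res. Notes Math. 123, 1986, 1–35.
3. B. Davis, *On the weak type (1,1) inequality for conjugate functions*, Proc. Amer. Math. Soc. 44 (1974), 307–311.
4. B. Davis, *On Kolmogorov's inequalities $\|\tilde f\|_p\le C_p\|f\|_1$, $0<p<1$*, Trans. Amer. Math. Soc. 222 (1976), 179–192.
5. P. G. Dodds, T. K. Dodds, B. de Pagter and F. A. Sukochev, *Lipschitz continuity of the absolute value in preduals of semifinite factors*, Integral Equations Operator Theory 34 (1999), 28–44.
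6. R. Exel, *Maximal subdiagonal algebras*, Amer. J. Math. 110 (1988), 775–782.
7. T. Fack and H. Kosaki, *Generalized s-numbers of τ-measurable operators*, Pacific J. Math. 123 (1986), 269–300.
8. I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space*, Transl. Math. Monographs 24, Amer. Math. Soc., 1970.
9. U. Haagerup and H. Schultz, *Brown measures of unbounded operators affiliated with a finite von Neumann algebra*, Math. Scand. 100 (2007), 209–263.
10. O. Heinävaara, *Tracial joint spectral measures*, arXiv:2310.03227.
11. D. Hundertmark, E. H. Lieb and L. E. Thomas, *A sharp bound for an eigenvalue moment of the one-dimensional Schrödinger operator*, Adv. Theor. Math. Phys. 2 (1998), 719–731.
12. D. Hundertmark and B. Simon, *Lieb–Thirring inequalities for Jacobi matrices*, J. Approx. Theory 118 (2002), 106–130.
13. L. E. Labuschagne, *A noncommutative Szegő theorem for subdiagonal subalgebras of von Neumann algebras*, Proc. Amer. Math. Soc. 133 (2005), 3643–3646.
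14. Z. Long, *Sharp noncommutative Hilbert and Riesz inequalities: classification and spectral corrections*, arXiv:2610.10158.
15. M. Marsalli and G. West, *Noncommutative $H^p$ spaces*, J. Operator Theory 40 (1998), 339–355.
16. S. K. Pichorides, *On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov*, Studia Math. 44 (1972), 165–179.
17. N. Randrianantoanina, *Conjugate operators for finite maximal subdiagonal algebras*, MSRI preprint 1996-042. Revised version: *Hilbert transform associated with finite maximal subdiagonal algebras*, J. Austral. Math. Soc. Ser. A 65 (1998), 388–404; arXiv:math/9702215.
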